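\documentclass[twoside,amsmath,amssymb,notitlepage]{revtex4-1}
\usepackage{bm}

\begin{document}

\title{Dynamic structure factor of a strongly correlated Fermi superfluid
at small and large momentum transfer within a nonlocal density functional theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a density functional theory for the dynamic structure factor
of the unitary Fermi superfluid that reproduces the sound speed, the
pair-breaking threshold and the exact contact response at large momentum
transfer simultaneously. We show that the superfluid local density
approximation cannot do this: one pairing field fixes both its gap and its
contact, and with the known gap it gives about half of the exact response
away from the atomic peak. A gauge-invariant nonlocal pairing term separates
the two quantities. The resulting random phase approximation is a finite
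matrix problem, and contains the local theory as a special case. It obeys
the $f$-sum and compressibility sum rules, and is stable at every momentum
for an explicit choice of the static density kernel. At small momentum we
obtain the phonon peak and a closed expression for the pair-breaking
continuum. At large momentum the same response function tends to the exact
scaling function of the operator product expansion, and obeys Tan's law for
the static structure factor. We give a parameter set that matches the
quantum Monte Carlo gap and contact, and extend the construction to the
Bardeen-Cooper-Schrieffer side of the resonance.
\end{abstract}

\maketitle

\section{Introduction}

A two-component Fermi gas at a Feshbach resonance is a superfluid with no
small parameter \cite{Giorgini2008}. Three universal numbers that describe
its ground state are now well known. The chemical potential is
$\mu=\xi\varepsilon_F$ with $\xi=0.376(5)$ \cite{Ku2012}. The quasiparticle
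gap $\Delta$ is close to $0.5\varepsilon_F$
\cite{Carlson2005,Hoinka2017,Biss2022}. Tan's contact \cite{Tan2008} is
$C=0.1147(3)k_F^4$ according to quantum Monte Carlo (QMC) calculations
\cite{Gandolfi2011}. Here $k_F=(3\pi^2n)^{1/3}$ and
$\varepsilon_F=k_F^2/2m$.

All three numbers appear in the dynamic structure factor $S(q,\omega)$,
which is measured by Bragg spectroscopy. At small transferred momentum $q$
one sees a phonon, whose speed is set by $\xi$, and a continuum that begins
at $2\Delta$ \cite{Hoinka2017,Biss2022}. At large $q$ the spectrum away from
the atomic recoil peak is $C$ times a function known exactly from the
operator product expansion \cite{Son2010,Hofmann2017}, and the static
structure factor approaches $1+C/(4nq)$ \cite{Hu2010EPL,Gandolfi2011}.

The existing theories describe one of these regimes at a time (see Table
\ref{table1}). The random phase approximation (RPA) built on the
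Bogoliubov-de Gennes (BdG) equations has been analyzed in detail
\cite{Combescot2006,Combescot2006EPL,Kurkjian2020,Castin2026}. It agrees with
experiments at large $q$ \cite{Zou2010}, but overestimates $\xi$ and
$\Delta$. Shifting its chemical potential by hand \cite{Hoinka2017} violates
the $f$-sum rule \cite{Zou2018}. Response functions with pair fluctuations
have been derived \cite{He2016}, but are hard to evaluate at finite $q$.
Zou, Dalfovo, Sharma, Liu and Hu \cite{Zou2016} based the RPA on the
superfluid local density approximation (SLDA) \cite{Bulgac2007}, which takes
$\xi$ and $\Delta$ as inputs; see also Ref.~\cite{Forbes2014}. Their
SLDA-RPA agrees with QMC for $q\lesssim k_F$ and with low-momentum Bragg
spectra \cite{Zou2018}. It departs from QMC above $k_F$. The later
functional of Ref.~\cite{Boulet2022} includes an effective mass, but keeps
the pairing local.

\begin{table}[b]
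\begin{tabular}{|c|c|c|c|c|}
\hline
Theory & $\xi$ & $\Delta/\varepsilon_F$ & $C_0/k_F^4$ & $1/(k_Fa_0)$\\
\hline\hline
BdG-RPA \cite{Combescot2006} & 0.591 & 0.686 & 0.118 & 0\\
\hline
SLDA-RPA \cite{Zou2016} & 0.376 & 0.50 & 0.0625 & $-0.31$\\
\hline
This work & 0.376 & 0.50 & 0.115 & 0.007\\
\hline
QMC or experiment & 0.376(5) & 0.47--0.50 & 0.1147(3) & 0\\
\hline
\end{tabular}
\caption{Quantities that control the dynamic structure factor at unitarity.
$C_0$ is the contact that appears in the large-$q$ response of each theory.
$a_0$ is the scattering length of its zero-range pairing term, and controls
the first correction to that response.}
\label{table1}
\end{table}

In this work we show that the failure at large $q$ is common to all
functionals of the SLDA form, and we remove it. We add a finite-range
pairing term to the SLDA and solve the RPA in closed form. At zero
temperature, the response of the unitary gas then has three properties.
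\begin{enumerate}
\item[(i)] It is stable at all $q$, its spectral weight is nonnegative, and
it obeys the $f$-sum and compressibility sum rules.
\item[(ii)] At small $q$ it has the correct phonon speed and weight, and a
continuum that starts at the prescribed $2\Delta$.
\item[(iii)] At large $q$ it tends to the exact contact spectrum and obeys
Tan's law, with the prescribed $C$.
\end{enumerate}
To our knowledge, no earlier theory has these properties together.

Several ingredients have precedents. The relation between the short-distance
amplitude of the SLDA and the contact was discussed in
Ref.~\cite{Forbes2012}, and the short-distance correlations of the BdG-RPA in
Refs.~\cite{Combescot2006EPL,Castin2026}. The new term is modeled on the
induced interaction that lowers the gap \cite{Gorkov1961,Pisani2018}.
Separable finite-range pairing forces \cite{Tian2009}, and separable forces
that restore a symmetry \cite{Pyatov1977}, are standard in nuclear physics.
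The exact large-$q$ spectrum is due to Son and Thompson \cite{Son2010}.

The functional is defined in Sec.~\ref{functional}, and the RPA equations are
derived in Sec.~\ref{rpa}. Sec.~\ref{dsf} gives their solution and
establishes (i). Sec.~\ref{unitary} establishes (ii) and (iii) and gives a
parameter set. Sec.~\ref{cross} treats finite scattering length, and
Sec.~\ref{conclusions} concludes. We set $\hbar$ and the volume to one, and
write $\varepsilon_k=k^2/2m$ and $\sum_{\bf k}=\int d^3k/(2\pi)^3$. A dot
denotes $\partial/\partial n$ at fixed $k$.

\section{Density functional with a momentum-dependent gap}
\label{functional}

We first prescribe the uniform state at each density $n$, and then build the
functional around it. This state is a Bardeen-Cooper-Schrieffer (BCS) state
with
\begin{equation}
\xi_k=\varepsilon_k-\mu_1,\qquad
\Delta_k=\Delta_\infty-D_k,\qquad
E_k=\sqrt{\xi_k^2+\Delta_k^2}.
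\label{ref}
\end{equation}
Define $\theta_k\in(0,\pi/2)$ by $\cot2\theta_k=\xi_k/\Delta_k$, and put
$u_k=\cos\theta_k$, $v_k=\sin\theta_k$ and $\nu_k=u_kv_k$. The number
equation $n=2\sum_{\bf k}v_k^2$ fixes $\mu_1$. We call the gap function
\emph{admissible} if it is smooth in $k$ and $n$ and satisfies three
conditions:
\begin{enumerate}
\item[(a)] $0<\Delta_k\le\Delta_\infty$;
\item[(b)] $\xi_k/\Delta_k$ is nondecreasing in $k$, so that $\theta_k$ is
nonincreasing;
\item[(c)] $D_k$ and its derivatives with respect to $n$ and $\ln k$ are
$O(k^{-4})$ at large $k$.
\end{enumerate}
The gap and the tail of the momentum distribution are now separate
quantities:
\begin{equation}
\Delta=\min_kE_k,\qquad
v_k^2\to\frac{C_0}{k^4},\qquad C_0=m^2\Delta_\infty^2 .
\label{gapcontact}
\end{equation}

Both can be matched whenever $\Delta<\sqrt C/m$ and the BCS state with
constant gap $\Delta$ and density $n$ has $\mu_1>0$. The unitary gas meets
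these conditions. Take $\Delta_\infty=\sqrt C/m$ and
\begin{equation}
D_k=(\Delta_\infty-\Delta)\,h(\xi_k/\xi_*).
\label{existence}
\end{equation}
Here $h(y)$ equals one for $y\le1$ and falls smoothly to zero at a finite
$y$, slowly enough that $|y\,dh/dy|\le\Delta/(\Delta_\infty-\Delta)$. This
bound gives $\xi_k\,d\Delta_k/d\xi_k\le\Delta_k$, which is condition (b). As
$\xi_*\to\infty$, the number equation tends to that of the constant gap. Its
solution therefore has $\mu_1>0$ for large $\xi_*$, and $E_k$ attains its
minimum $\Delta$ at $\xi_k=0$. A more convenient profile is given in
Sec.~\ref{unitary}.

Let $\tau$ be the kinetic density, $\nu({\bf r},{\bf r}')$ the anomalous
density matrix, and $\nu({\bf r})=\nu({\bf r},{\bf r})$. The functional is
\begin{equation}
E=\int d{\bf r}\left[\frac{\tau}{2m}+g(n)|\nu|^2\right]+E_{\rm ind}+F[n].
\label{energy}
\end{equation}
The coupling $g<0$ is fixed by $\Delta_\infty=-g\sum_{\bf k}\nu_k$. With a
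momentum cutoff $\Lambda\to\infty$, this reads
\begin{equation}
\frac1g=\frac{m}{4\pi a_0}-\sum_{k<\Lambda}\frac{m}{k^2},\qquad
\frac{m}{4\pi a_0}=\sum_{\bf k}
\left(\frac{m}{k^2}-\frac{\nu_k}{\Delta_\infty}\right).
\label{a0}
\end{equation}
The new term is
\begin{equation}
E_{\rm ind}=\mathop{\rm ext}_{\Phi}\int d{\bf r}\,d{\bf r}'\,D({\bf r},{\bf r}')
\Big\{2\,{\rm Re}\big[\Phi^*({\bf r})\Phi^*({\bf r}')\nu({\bf r},{\bf r}')\big]
-\big[1+|\Phi({\bf r})\Phi({\bf r}')|^2\big]\nu_0({\bf r},{\bf r}')\Big\}.
\label{eind}
\end{equation}
The kernels $D({\bf r},{\bf r}')$ and $\nu_0({\bf r},{\bf r}')$ are the
Fourier transforms of $D_k$ and $\nu_k$ in ${\bf r}-{\bf r}'$. Each is the
average of its values at the two densities $n({\bf r})$ and $n({\bf r}')$.
The auxiliary complex field $\Phi$ takes its stationary value, which is
$\Phi=1$ in the uniform state. A local change of phase of the fermion fields
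is absorbed by the same change of phase of $\Phi$. The interaction energy is
thus gauge invariant, and in particular Galilean invariant.

The last term of Eq.~(\ref{energy}) depends on the density alone. It consists
of a local part, and a nonlocal part quadratic in $n({\bf r})-n({\bf r}')$ of
the kind introduced by Kohn and Sham \cite{Kohn1965}. We choose the local
part so that the energy density of the state (\ref{ref}) equals the known
equation of state $e(n)$. The nonlocal part is fixed in Sec.~\ref{dsf}.

The state (\ref{ref}) is a self-consistent solution. Indeed, varying
$\nu$ gives the pairing field $\Delta_\infty-D_k$, and the explicit density
dependence only adds a constant potential. The first variation of $E$ is
therefore proportional to $\delta n$. Varying along the family of uniform
states shows that the coefficient is $\mu=de/dn$.

For $D=0$ and local $F$, Eq.~(\ref{energy}) is the functional of
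Ref.~\cite{Zou2016}, whose pairing parameter is given by
$n^{1/3}/\gamma=1/(4\pi a_0)$. At unitarity we take $\Delta_k/\varepsilon_F$
to depend only on $k/k_F$, so that the theory is scale invariant.

\section{Random phase approximation}
\label{rpa}

The RPA describes small oscillations about the uniform state. An oscillation
with wave vector ${\bf q}$ involves pairs of quasiparticles with momenta
$\pm{\bf k}+{\bf q}/2$. Unprimed quantities will refer to ${\bf k}-{\bf q}/2$
and primed ones to ${\bf k}+{\bf q}/2$. We define
\begin{equation}
W=E+E',\qquad s=\sin(\theta+\theta'),\qquad c_\pm=\cos(\theta\pm\theta'),
\end{equation}
regard these as functions of ${\bf k}$, and write
$a\cdot b=\sum_{\bf k}a_{\bf k}b_{\bf k}$. We keep $k<\Lambda$ in the algebra
and remove the cutoff at the end. It is convenient to use
$1/g=-\sum_{\bf k}(\nu+\nu')/(2\Delta_\infty)$, which differs from
Eq.~(\ref{a0}) by $O(1/\Lambda)$.

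Let $x_{\bf k}$ and $p_{\bf k}$ be the Fourier components of the real and
imaginary parts of the two-quasiparticle amplitude. The Bogoliubov
transformation gives
\begin{equation}
\delta n=2\,s\cdot x,\qquad
({\rm Re}\,\delta\nu)_{\bf k}=c_+x_{\bf k},\qquad
({\rm Im}\,\delta\nu)_{\bf k}=c_-p_{\bf k}.
\end{equation}
To second order, $E-\mu N$ is a sum over ${\bf q}$ of
$x\cdot Ax+p\cdot Bp$, with complex conjugation of the left factors
understood. The quasiparticle energies contribute $W$ to both $A$ and $B$.
The zero-range term contributes
\begin{equation}
g\,[(c_++\lambda s)\cdot x]^2+g\,(c_-\cdot p)^2,\qquad
\lambda=2\Delta_\infty\frac{\partial}{\partial n}\frac1g,
\end{equation}
plus a finite multiple of $\delta n^2$.

For the new term, write $\Phi=e^{\sigma+i\varphi}$ and let $X$ be the sum of
the values of $\sigma+i\varphi$ at ${\bf r}$ and ${\bf r}'$. With
$\nu=\nu_0+\delta\nu$, the braces in Eq.~(\ref{eind}) equal
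$2\,{\rm Re}\,\delta\nu+2\,{\rm Re}(X^*\delta\nu)-\nu_0|X|^2$ to second
order. Including the density dependence of $D$ and $\nu_0$, the second-order
part of $E_{\rm ind}$ is
\begin{equation}
2\sigma\,z\cdot x+2\varphi\,y\cdot p-d\,(\sigma^2+\varphi^2)+\delta n\;t\cdot x,
\end{equation}
again up to a multiple of $\delta n^2$. Here
\begin{align}
y&=(D+D')c_-, & z&=(D+D')c_+-\eta s, & t&=(\dot D+\dot D')c_+,\nonumber\\
d&=\sum_{\bf k}(D+D')(\nu+\nu'), & \eta&=\sum_{\bf k}(D+D')(\dot\nu+\dot\nu'). &&
\end{align}
For $D\not\equiv0$ we have $d>0$, so the stationary point in $\sigma$ and
$\varphi$ is a maximum. We eliminate these two fields, and collect all
remaining terms in $f(q)\,\delta n^2/2$. With $c=c_++\lambda s$, the result is
\begin{align}
A&=W+g|c\rangle\langle c|+\frac{|z\rangle\langle z|}{d}
+|s\rangle\langle t|+|t\rangle\langle s|+2f|s\rangle\langle s|,\label{A}\\
B&=W+g|c_-\rangle\langle c_-|+\frac{|y\rangle\langle y|}{d}.\label{B}
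\end{align}
The terms in $z$, $y$ and $t$ are absent when $D\equiv0$.

The equation of state fixes $f(0)$. At $q=0$ we have $s\cdot\dot\theta=1/2$,
$z\cdot\dot\theta=0$, $g\,c\cdot\dot\theta=-\dot\Delta_\infty$ and
$W\dot\theta=\dot\Delta_kc_++\dot\mu_1s$. When these are inserted in
Eq.~(\ref{A}), the terms proportional to $c_+$ cancel. The derivative of the
stationarity condition with respect to $n$ then becomes
\begin{equation}
A\dot\theta=\dot\mu\,s,\qquad
f(0)=\dot\mu-\dot\mu_1+\lambda\dot\Delta_\infty-2\sum_{\bf k}\dot D_k\dot\nu_k .
\label{comp}
\end{equation}
The function $f(q)-f(0)$ is set by the nonlocal part of $F$. We require $f$
to be continuous and bounded.

In a weak potential $V$, the equations of motion are $\partial_tx=Bp$ and
$\partial_tp=-Ax-sV$. With the convention $\delta n=-\chi V$, the density
response and the dynamic structure factor are
\begin{equation}
\chi(q,\omega)=2\,s\cdot(A-\omega^2B^{-1})^{-1}s,\qquad
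S(q,\omega)=\frac1\pi{\rm Im}\,\chi(q,\omega+i0^+),\quad\omega>0 .
\label{chi}
\end{equation}

\section{Dynamic structure factor in the nonlocal theory}
\label{dsf}

The operators $A$ and $B$ differ from $W$ by terms of finite rank, so
Eq.~(\ref{chi}) reduces to matrix algebra. The vertices $s,t,z,c$ act on $x$,
and the vertices $y,c_-$ act on $p$. For two vertices $a$ and $b$, define
\begin{equation}
\Pi_{ab}=\sum_{\bf k}\frac{a\,b}{W^2-\omega^2}\times
\begin{cases}W&\text{if they act on the same variable},\\
\omega&\text{otherwise}.\end{cases}
\label{bubbles}
\end{equation}
Let $I,J$ run over $(c,c_-)$, and $a,b$ over $(s,t,z,y)$. Summing the
zero-range interaction first gives
\begin{equation}
M_{IJ}=\frac{\delta_{IJ}}{g}+\Pi_{IJ},\qquad
\widetilde\Pi_{ab}=\Pi_{ab}-\sum_{I,J}\Pi_{aI}(M^{-1})_{IJ}\Pi_{Jb}.
\label{dressed}
\end{equation}
Both matrices are finite for $\Lambda\to\infty$. Summing the remaining
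interactions, we find
\begin{equation}
\chi=2\left[(1+\widetilde\Pi K)^{-1}\widetilde\Pi\right]_{ss},\qquad
K=\begin{bmatrix}2f&1&0&0\\1&0&0&0\\0&0&1/d&0\\0&0&0&1/d\end{bmatrix}.
\label{main}
\end{equation}
As in the SLDA-RPA, only two-dimensional integrals are needed. That theory is
the case $D=0$ with constant $f$.

We now establish property (i). Write
$\theta+\theta'=2\theta-(\theta-\theta')=2\theta'+(\theta-\theta')$, and use
$E\sin2\theta=\Delta_k$ and $E\cos2\theta=\xi_k$. This gives
\begin{equation}
Ws=j+Y,\qquad
j=(\varepsilon'-\varepsilon)\sin(\theta-\theta'),\qquad
Y=(2\Delta_\infty-D-D')c_- .
\label{identity}
\end{equation}
Conditions (a) and (b) imply $Y>0$ and $j\ge0$. Since $sc_-=\nu+\nu'$, we have
$g\,c_-\cdot s=-2\Delta_\infty$ and $y\cdot s=d$. Hence
\begin{equation}
Bs=j,\qquad
s\cdot j=\sum_{\bf k}(\varepsilon'-\varepsilon)(v^2-v'^2)=\frac{nq^2}{2m}.
\label{ward}
\end{equation}
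The first relation is the continuity equation.

To prove stability, put $d_0=2\Delta_\infty\sum_{\bf k}(\nu+\nu')$. Then
$g=-4\Delta_\infty^2/d_0$ and $d_0-d=Y\cdot s>0$. The Cauchy-Schwarz
inequality gives, for any numbers $\alpha$ and $\beta$,
\begin{equation}
-\frac{|\alpha|^2}{d_0}+\frac{|\beta|^2}{d}\ge-\frac{|\alpha-\beta|^2}{d_0-d}.
\label{cs}
\end{equation}
With $\alpha=2\Delta_\infty c_-\cdot p$ and $\beta=y\cdot p$, we obtain
\begin{equation}
B\ge W-\frac{|Y\rangle\langle Y|}{Y\cdot s},\qquad
Y\cdot s-\sum_{\bf k}\frac{Y^2}{W}=\sum_{\bf k}\frac{Yj}{W}>0\quad(q\ne0).
\label{Bpos}
\end{equation}
The second relation is precisely the condition for the rank-one operator in
the first to be positive. Thus $B>0$ for $q\neq0$. At $q=0$ we have $B\ge0$,
with the single zero mode $s$.

The same argument applies to $A$ on the subspace $s\cdot x=0$. There the
terms containing $\lambda$, $\eta$, $t$ and $f$ drop out, and $Y$ is replaced
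by $Z=(2\Delta_\infty-D-D')c_+$. Because $c_-^2-c_+^2=4\nu\nu'$,
\begin{equation}
Y\cdot s-\sum_{\bf k}\frac{Z^2}{W}
=\sum_{\bf k}\frac{Yj+4\nu\nu'(2\Delta_\infty-D-D')^2}{W}>0 .
\label{Apos}
\end{equation}
The right-hand sums in Eqs.~(\ref{Bpos}) and (\ref{Apos}) converge, so these
conclusions survive the limit $\Lambda\to\infty$.

Only one direction of $A$ remains, the one that changes the density.
Consequently $A>0$ if and only if
\begin{equation}
\frac1{\chi(q,0)}=\min_{2s\cdot x=1}2\,x\cdot Ax\equiv K_0(q)+f(q)
\end{equation}
is positive. The function $K_0$ is continuous and does not depend on $f$. It
grows as $q^2/(4mn)$ at large $q$ (Appendix~\ref{appA}). Equation
(\ref{comp}) gives $K_0(0)+f(0)=\dot\mu>0$, which is the compressibility sum
rule. Therefore the choice
\begin{equation}
f(q)=f(0)+\max\{0,\,K_0(0)-K_0(q)\}
\label{fq}
\end{equation}
is continuous and bounded, and makes $A$ positive at every $q$. It has no free
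parameter, and equals the local value $f(0)$ wherever $K_0(q)\ge K_0(0)$.
One may instead fit $f$ to a computed static response, as is done for the
electron gas \cite{Moroni1995}. Our results hold for any continuous bounded
$f$ with the value (\ref{comp}) at $q=0$ and $K_0+f>0$.

When $A$ and $B$ are positive, all RPA frequencies are real and $S\ge0$
\cite{Thouless1961}. The response has the spectral representation
$\chi(q,i\Omega)=\int_0^\infty d\omega\,2\omega S/(\omega^2+\Omega^2)$.
Equation (\ref{ward}) and the matrix identity
$\Omega^2(A+\Omega^2B^{-1})^{-1}=B-B(B+\Omega^2A^{-1})^{-1}B$ give
\begin{equation}
\Omega^2\chi(q,i\Omega)=\frac{nq^2}{m}-2R(q,\Omega),\qquad
R=j\cdot(B+\Omega^2A^{-1})^{-1}j .
\label{R}
\end{equation}
We check that $R\to0$ as $\Omega\to\infty$, uniformly in $\Lambda$. Split
$j=j_<+j_>$ at a fixed momentum $L$. Then
$R\le j_>\cdot B^{-1}j_>+j_<\cdot Aj_</\Omega^2$. The first term is small for
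large $L$, by Eq.~(\ref{Bpos}) and $j=O(k^{-2})$. The second vanishes as
$\Omega\to\infty$ at fixed $L$. We conclude that
\begin{equation}
\int_0^\infty d\omega\,\omega S(q,\omega)=\frac{nq^2}{2m},\qquad
R(q,\Omega)=\int_0^\infty d\omega\,\frac{\omega^3S(q,\omega)}{\omega^2+\Omega^2}.
\label{fsum}
\end{equation}
The $f$-sum rule thus holds exactly at every $q$.

\section{Dynamic structure factor of a unitary Fermi superfluid}
\label{unitary}

\subsection{Small momentum transfer}

Terms of finite rank do not move the edge of the continuum. If $E_k$ has its
minimum at $k_0$, the continuum therefore starts at
$\min_{\bf k}W=2\Delta$ for all $q\le2k_0$.

To find the spectral weight, we expand the current vertex for small $q$:
\begin{equation}
j\simeq q^2\hat\jmath,\qquad
\hat\jmath=-\frac{k\,\partial_k\theta_k}{m}(\hat{\bf k}\cdot\hat{\bf q})^2 .
\end{equation}
At $q=0$ and $\Omega\ne0$ the operator $B+\Omega^2A^{-1}$ is strictly
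positive. Hence $R/q^4$ tends to
$\hat\jmath\cdot(B+\Omega^2A^{-1})^{-1}\hat\jmath$, with $A$ and $B$
evaluated at $q=0$.

Scale invariance gives $n\dot\theta=-k\,\partial_k\theta/3$, so the isotropic
part of $\hat\jmath$ is $(n/m)\dot\theta$. Equation (\ref{comp}) and $Bs=0$
imply $(B+\Omega^2A^{-1})^{-1}\dot\theta=\dot\mu s/\Omega^2$. The rest of
$\hat\jmath$ is a pure $d$ wave, on which both $A$ and $B$ act as $2E_k$. The
angular average of $[(\hat{\bf k}\cdot\hat{\bf q})^2-1/3]^2$ is $4/45$. We
arrive at
\begin{equation}
\lim_{q\to0}\frac{R}{q^4}=\frac{nc_s^2}{2m\Omega^2}
+\frac{4}{45m^2}\sum_{\bf k}(k\,\partial_k\theta_k)^2
\frac{2E_k}{4E_k^2+\Omega^2},\qquad
c_s^2=\frac{n\dot\mu}{m}=\frac{\xi v_F^2}{3},
\label{Rlimit}
\end{equation}
where $v_F=k_F/m$.

By Eq.~(\ref{fsum}), $R$ is the Stieltjes transform of a positive measure.
Convergence of the transforms implies weak convergence of the measures on
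bounded intervals. The second term of Eq.~(\ref{Rlimit}) therefore gives the
continuum to leading order,
\begin{equation}
S(q,\omega)\simeq\frac{4q^4}{45m^2\omega^2}
\sum_{\bf k}(k\,\partial_k\theta_k)^2\,\delta(\omega-2E_k).
\label{continuum}
\end{equation}
It is a pure shear response, as required by the vanishing bulk viscosity of
the unitary gas \cite{Son2007,Taylor2010}. At high frequency it becomes
$4C_0q^4/(45\pi^2m^{5/2}\omega^{7/2})$. For $C_0=C$ this is the exact tail
\cite{Son2010}.

The first term of Eq.~(\ref{Rlimit}) is the phonon. To see this, let $m_l$ be
the $l$th moment of $S$ over $0<\omega<\Delta$. Higher frequencies contribute
only $O(q^4)$ to the two sum rules, by Eqs.~(\ref{fsum}) and (\ref{Rlimit}).
To leading order, then,
\begin{equation}
m_{-1}=\frac{n}{2mc_s^2},\qquad m_1=\frac{nq^2}{2m},\qquad
m_3=\frac{nc_s^2q^4}{2m}.
\label{moments}
\end{equation}
It follows that
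$\int_0^\Delta d\omega\,(S/\omega)(\omega^2-c_s^2q^2)^2=o(q^4)$. The
low-frequency weight is thus concentrated at $\omega=c_sq$, and equals
$nq/(2mc_s)$. This establishes property (ii).

\subsection{Large momentum transfer}

Let $x_B=q^2/(2m\omega)$ be fixed, with $0<x_B<2$ and $x_B\ne1$.
Appendix~\ref{appA} shows that for $q\to\infty$, Eq.~(\ref{main}) gives
\begin{equation}
S(q,\omega)=\frac{mC_0}{2\pi^2(m\omega)^{3/2}}
\left[\frac{\sqrt{1-x_B/2}}{(1-x_B)^2}+\frac{\ell}{\sqrt{2x_B}}
+\frac{\pi^2\Theta(x_B-1)-\ell^2}{x_B\sqrt{1-x_B/2}}
+O\!\left(\frac1{q|a_0|}\right)+O\!\left(\frac{k_F^2}{q^2}\right)\right],
\label{scaling}
\end{equation}
where $\Theta$ is the step function and
$\ell=\ln[(1+\sqrt{2x_B-x_B^2})/|1-x_B|]$. The static structure factor and
the static response are
\begin{equation}
S(q)\equiv\frac1n\int_0^\infty d\omega\,S(q,\omega)
=1+\frac{C_0}{4nq}+O(q^{-2}),\qquad
\chi(q,0)=\frac{4mn}{q^2}+\frac{\pi mC_0}{q^3}+O(q^{-4}).
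\label{static}
\end{equation}
For $C_0=C$, the leading term of Eq.~(\ref{scaling}) is the exact result for
the unitary gas, Eq.~(26) of Ref.~\cite{Son2010}. It includes the inverse
square-root singularity at $x_B=2$, which is the molecular peak. The first
of Eqs.~(\ref{static}) is then Tan's law. Since the choice
$\Delta_\infty=\sqrt C/m$ leaves $\Delta$ and $\xi$ free, this establishes
property (iii).

The same formulas show that no functional of the SLDA form can succeed.
Consider the energy density $\alpha\tau/2m+g(n)|\nu|^2+F(n)$ with constant
$\alpha$. A current term that restores Galilean invariance may be added; it
does not affect the static response. Replacing $m$ by $m/\alpha$ in
Eq.~(\ref{static}) gives $\chi(q,0)\to4mn/(\alpha q^2)$, so the correct
free-particle limit requires $\alpha=1$. Equation (\ref{scaling}) then applies
with $D=0$, and $\Delta=\min_kE_k\ge\Delta_\infty$. The correct large-$q$
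spectrum therefore requires
\begin{equation}
\Delta\ge\sqrt C/m=0.677\,\varepsilon_F ,
\label{nogo}
\end{equation}
far above the known gap. With $\Delta=0.5\varepsilon_F$, as in
Ref.~\cite{Zou2016}, one has $C_0=0.54\,C$. The asymptotic spectrum
(\ref{scaling}) and $S(q)-1$ are then both too small by this factor. The
BdG-RPA works well at large $q$ because its pairing field,
$0.686\varepsilon_F$, happens to be close to $\sqrt C/m$.

\subsection{A parameter set}

We measure momenta in units of $k_F$ and energies in units of
$\varepsilon_F$. A simple gap function is
\begin{equation}
\Delta_k=0.677-\frac{0.24}{1+(k^2-1.1)^2/0.6^2}.
\label{profile}
\end{equation}
The number equation gives $\mu_1=0.685$ (Appendix~\ref{appB}). Conditions (a)
and (c) are evident. Condition (b) holds because $\Delta_k\ge0.437$, while
\begin{equation}
\left|\xi_k\frac{d\Delta_k}{d\xi_k}\right|
\le0.24\left(\frac12+\frac{3\sqrt3}{8}\,\frac{1.1-\mu_1}{0.6}\right)<0.23 .
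\end{equation}
This profile yields
\begin{equation}
C_0=0.1146,\qquad \Delta=0.498,\qquad k_0=0.90,\qquad 1/a_0=0.007 .
\end{equation}
The gap and the position of its minimum agree with QMC \cite{Carlson2005},
and so does the contact \cite{Gandolfi2011}. The exact gas has $1/a=0$,
whereas the parameters of Ref.~\cite{Zou2016} correspond to $1/a_0=-0.31$.
The spurious correction of relative order $1/(qa_0)$ in Eq.~(\ref{scaling})
is therefore almost removed as well.

The pair-breaking edge at small $q$ changes little. Near threshold,
Eq.~(\ref{continuum}) behaves as $(\omega-2\Delta)^{-1/2}$, with an amplitude
proportional to $k_0^5\Delta_{k_0}^{-2}(d^2E_k/d\xi_k^2)^{-1/2}$. The values
of $k_0^2$, $\Delta_{k_0}$ and the curvature are $0.808$, $0.483$ and $2.33$
for Eq.~(\ref{profile}). In the SLDA they are $0.775$, $0.5$ and $2$. The two
amplitudes differ by about $10\%$.

\section{Dynamic structure factor away from unitarity}
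\label{cross}

At finite scattering length $a$, the inputs are the functions $e(n)$,
$\Delta(n)$ and $C(n)$. Equation (\ref{existence}) supplies an admissible gap
function whenever the two conditions stated above it hold. Sections
\ref{rpa} and \ref{dsf} and Appendix~\ref{appA} do not use scale invariance.
Stability, the sum rules, the threshold and
Eqs.~(\ref{scaling})--(\ref{static}) therefore carry over. The leading
large-$q$ terms are again the exact ones, for $q$ large compared with $k_F$,
$1/|a|$, $1/|a_0|$ and the momentum range of $D_k$.

At small $q$, the isotropic part of $\hat\jmath$ is no longer proportional to
$\dot\theta$, and it adds a bulk contribution to Eq.~(\ref{continuum}). The
phonon is unaffected. The zero mode $s$ of $B$ is isolated, and
Eqs.~(\ref{comp}) and (\ref{ward}) give
\begin{equation}
\lim_{\Omega\to0}\Omega^2\,\hat\jmath\cdot(B+\Omega^2A^{-1})^{-1}\hat\jmath
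=\frac{(\hat\jmath\cdot s)^2}{s\cdot A^{-1}s}=\frac{n^2\dot\mu}{2m^2}.
\end{equation}
Equation (\ref{moments}) then holds with $c_s^2=n\dot\mu/m$, if the moments
are taken below the lowest nonzero frequency at $q=0$.

The nonlocal term is most important on the BCS side. There
$C\simeq4\pi^2n^2a^2$, while $\Delta$ is exponentially small in
$1/(k_F|a|)$. A local functional with the correct gap thus retains only an
exponentially small fraction of the contact spectrum. The present functional
retains all of it.

\section{Conclusions}
\label{conclusions}

We have shown that a functional of the SLDA form cannot reproduce both the
pair-breaking threshold and the large-momentum response of the unitary Fermi
gas. A single gauge-invariant nonlocal term removes this conflict. The
resulting response, Eq.~(\ref{main}), contains the SLDA-RPA of
Ref.~\cite{Zou2016} as a special case. It keeps the sound speed and threshold
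of that theory, is stable and obeys the $f$-sum rule at all momenta, and
tends to the exact contact spectrum at large momentum.

The theory remains an RPA with $\xi$, $\Delta$ and $C$ as inputs. It omits
phonon damping, the multiphonon continuum and the three-body response at
$x_B>2$. The profile $D_k$ is constrained by the inputs but is not derived
microscopically. We have not evaluated the spectrum at $q\sim k_F$, and our
results do not establish its accuracy there. A numerical evaluation of
Eq.~(\ref{main}) with the profile (\ref{profile}) could be compared directly
with the momentum-resolved Bragg data of Ref.~\cite{Biss2022}.

\appendix

\section{The response function at large momentum}
\label{appA}

Put ${\bf b}={\bf q}/2$, ${\bf k}_\pm={\bf k}\pm{\bf b}$ and
$Q^2=q^2+m|\omega|$. All estimates are at fixed density. The integrals
(\ref{bubbles}) are half-sums and half-differences of integrals of
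$G=1/(W-\omega)$ and its counterpart with $\omega\to-\omega$. The propagator
of a free pair is
\begin{equation}
G^0=\frac{m}{k^2+\kappa^2},\qquad\kappa^2=b^2-m\omega,\qquad{\rm Re}\,\kappa>0 .
\end{equation}
We first take $\omega$ imaginary. Since $E_k-\varepsilon_k$ is bounded, for
large $q$ we have $G=O[(Q^2+k^2)^{-1}]$ and $G-G^0=O[(Q^2+k^2)^{-2}]$.

By condition (c) and Eq.~(\ref{a0}),
\begin{equation}
\nu_k=\frac{\sqrt{C_0}}{k^2}+r_k,\qquad r_k=O(k^{-4}),\qquad
\sum_{\bf k}r_k=-\frac{\sqrt{C_0}}{4\pi a_0},\qquad
v_k^2=\frac{C_0}{k^4}+O(k^{-6}).
\end{equation}
We also use one elementary bound. The average of $G^0$ over the directions of
${\bf k}_-$ differs from its value $1/(\varepsilon_q-\omega)$ at
${\bf k}_-=0$ by $O[\min(k_-^2Q^{-4},Q^{-2})]$.

\emph{Pair kernel.} Each of $c_+^2$, $c_-^2$ and $c_+c_-$ differs from one by
a function whose absolute integral is bounded uniformly in $q$. In the basis
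$(c\pm c_-)/\sqrt2$, the matrix $M$ is therefore diagonal up to $O(Q^{-1})$.
Its diagonal entries are
\begin{equation}
\frac1g+\sum_{\bf k}G^0+O(Q^{-1})
=\frac{m}{4\pi}\left(\frac1{a_0}-\kappa\right)+O(Q^{-1})
\label{Mlarge}
\end{equation}
and the same expression with $\omega\to-\omega$.

\emph{Mixed integrals.} We have $sc_-=\nu+\nu'$ and
$sc_+=\nu+\nu'-2(\nu v'^2+\nu'v^2)$. The last term has an integral of order
$q^{-2}$. The elementary bound, applied to $r_k$, gives
\begin{equation}
\sum_{\bf k}sc_\pm G=2m\sqrt{C_0}\,J(\kappa)+O(|a_0|^{-1}Q^{-2})+O(Q^{-3})
+O(q^{-2}Q^{-2}),
\label{mixed}
\end{equation}
where
\begin{equation}
J(\kappa)=\sum_{\bf k}\frac1{k_-^2(k^2+\kappa^2)}
=\int d{\bf r}\,\frac{e^{i{\bf b}\cdot{\bf r}-\kappa r}}{(4\pi r)^2}
=\frac{\arctan(b/\kappa)}{4\pi b}.
\end{equation}
The term $\lambda s$ in $c$ adds $O(\lambda Q^{-2})$ to Eq.~(\ref{mixed}),
and stays within the error of Eq.~(\ref{Mlarge}). At unitarity
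$\lambda\propto1/a_0$. Away from unitarity, it adds a correction of relative
order $k_F/q$ to Eq.~(\ref{scaling}).

\emph{Density integral.} From $s^2=v^2+v'^2+2\nu\nu'-2v^2v'^2$ we obtain
\begin{equation}
\sum_{\bf k}s^2G=\frac{n}{\varepsilon_q-\omega}
+2C_0\sum_{\bf k}\frac1{k_-^4}\left(G^0-\frac1{\varepsilon_q-\omega}\right)
+2C_0\sum_{\bf k}\frac{G^0}{k_-^2k_+^2}+O(q^{-2}Q^{-2}).
\end{equation}
In the first sum on the right, the angular integral is done first. In
position space the subtracted $k^{-4}$ becomes $-r/8\pi$, so this sum equals
$-m\kappa/[4\pi(\kappa^2+b^2)^2]$. For the second sum we use
$k_-^2+k_+^2=2(k^2+b^2)$ and partial fractions. It equals
$m[J(b)-J(\kappa)]/(\kappa^2-b^2)$.

\emph{Remaining vertices.} The functions $D_k$ and $\dot D_k$ are integrable,
and $K$ and $\eta$ are bounded in $q$. Every entry of $\widetilde\Pi$ is
therefore $O(Q^{-2})$, and Eq.~(\ref{main}) gives
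$\chi=2\widetilde\Pi_{ss}+O(Q^{-4})$.

Inserting these results in Eq.~(\ref{dressed}), we find
\begin{align}
\chi&=\frac{2n\varepsilon_q}{\varepsilon_q^2-\omega^2}
+\mathcal F(\omega)+\mathcal F(-\omega)+O(q^{-2}Q^{-2}),\label{chilarge}\\
\mathcal F(\omega)&=mC_0\left[-\frac{\kappa}{2\pi(\kappa^2+b^2)^2}
+\frac{\pi/4-\arctan(b/\kappa)}{2\pi b(\kappa^2-b^2)}
+\frac{\arctan^2(b/\kappa)}{\pi b^2\kappa}\right].\label{F}
\end{align}
At $\omega=0$ we have $\kappa=b$. The first two terms of $\mathcal F$ then
cancel, and the third equals $\pi mC_0/(2q^3)$. This is the static response
in Eq.~(\ref{static}). Setting $f=0$ gives the growth of $K_0$ used in
Sec.~\ref{dsf}.

For the static structure factor we use
$S(q)=(\pi n)^{-1}\int_0^\infty d\Omega\,\chi(q,i\Omega)$. The term
$2\Pi_{ss}$ can be integrated exactly, and gives
\begin{equation}
\frac1n\sum_{\bf k}s^2=1+\frac2n\sum_{\bf k}(\nu\nu'-v^2v'^2)
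=1+\frac{C_0}{4nq}+O(q^{-2}).
\end{equation}
The rest of $\chi$ consists of the third term of Eq.~(\ref{F}), its partner
with $\omega\to-\omega$, and a remainder $O(Q^{-4})$. The third term is
analytic for ${\rm Re}\,\omega<q^2/4m$ and decays as $|\omega|^{-3/2}$, so its
integral along the imaginary axis vanishes. The remainder integrates to
$O(q^{-2})$. This gives the first of Eqs.~(\ref{static}).

Finally, take $\omega$ real, with fixed $x_B\in(0,2)$ and $x_B\ne1$. The pole
of $G^0$ lies on the sphere $k=k_\omega\equiv\sqrt{m\omega-b^2}$. Both its
radius and its distance from the points $\pm{\bf b}$ are proportional to $q$.
Separate a shell around it, of width proportional to $q$, by a smooth
partition of unity.

Outside the shell the integrals are real, and the previous estimates apply.
Inside it, $W$, $s$ and $c_\pm$ equal $(k^2+b^2)/m$,
$\sqrt{C_0}(k_-^{-2}+k_+^{-2})$ and $1$, up to relative corrections
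$O(k_F^2/q^2)$. The same is true of their derivatives with respect to
${\bf k}/q$. The principal values and imaginary parts therefore have
corrections of this relative order. In particular,
Eqs.~(\ref{Mlarge}) and (\ref{mixed}) remain valid.

The entries of $\widetilde\Pi$ have real parts $O(q^{-2})$ and imaginary
parts $O(q^{-3})$. The terms containing $K$ thus contribute only $O(q^{-5})$
to ${\rm Im}\,\chi$. Hence $S={\rm Im}\,\mathcal F(\omega+i0^+)/\pi$, within
the errors shown in Eq.~(\ref{scaling}). That equation follows on
substituting
\begin{equation}
\kappa=-ik_\omega,\qquad
\arctan\frac b\kappa=\frac\pi2\Theta(x_B-1)+\frac{i\ell}{2},\qquad
k_\omega^2=m\omega\left(1-\frac{x_B}{2}\right),\qquad
b^2=\frac{m\omega x_B}{2}.
\end{equation}

\section{Integrals for the parameter set}
\label{appB}

In the units of Eq.~(\ref{profile}), the number equation and Eq.~(\ref{a0})
read
\begin{equation}
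\int_0^\infty dk\,I_1=\frac23,\qquad
\frac1{a_0}=-\frac{2}{\pi\Delta_\infty}\int_0^\infty dk\,(I_2-\Delta_\infty),
\end{equation}
with $I_1=k^2(1-\xi_k/E_k)$ and $I_2=k^2\Delta_k/E_k$. Both integrands are
even and analytic in $k$, so the trapezoidal rule converges exponentially.
Table \ref{table2} lists them at spacing $0.2$ for $\mu_1=0.685$. The sums
give $0.5887$ and $1.9415$ for the integrals of $I_1$ and $I_2$ up to
$k=3.1$.

Beyond this point we use
$I_1\simeq(\Delta_\infty^2/2k^2)(1+2\mu_1/k^2)$ and
$I_2-\Delta_\infty\simeq\Delta_\infty\mu_1/k^2$, which add $0.0774$ and
$0.1496$. The first integral is then $0.666$, and $1/a_0=0.007$, each with a
quadrature error of about $10^{-3}$. The minimum of $E_k$ is $0.498$, at
$k^2=0.808$. Properties (i)--(iii) do not depend on these numerical values.

\begin{table}[h]
\begin{tabular}{|c|cccccccc|}
\hline
$k$ & 0.2 & 0.4 & 0.6 & 0.8 & 1.0 & 1.2 & 1.4 & 1.6\\
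$I_1$ & 0.0689 & 0.2646 & 0.5356 & 0.6946 & 0.4209 & 0.2360 & 0.1857 & 0.1382\\
$I_2$ & 0.0277 & 0.1211 & 0.3143 & 0.6377 & 0.8153 & 0.7899 & 0.8328 & 0.8297\\
\hline
$k$ & 1.8 & 2.0 & 2.2 & 2.4 & 2.6 & 2.8 & 3.0 & \\
$I_1$ & 0.1028 & 0.0786 & 0.0619 & 0.0500 & 0.0413 & 0.0347 & 0.0296 & \\
$I_2$ & 0.8098 & 0.7892 & 0.7716 & 0.7573 & 0.7458 & 0.7365 & 0.7289 & \\
\hline
\end{tabular}
\caption{The integrands for the gap function (\ref{profile}). Both vanish at
$k=0$.}
\label{table2}
\end{table}

\end{document}
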